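\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}

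\begin{document}

\title{{\sf Singular vectors of Verma modules in positive characteristic and at roots of unity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the homomorphisms between Verma modules over a semisimple Lie algebra in good positive characteristic, and over a De Concini--Kac quantum group at a root of unity of good odd order. The singular vectors form a free module over a central polynomial ring, and we give the degrees of its generators. For Borel-equivariant homomorphisms, we prove the theorems of Verma and Bernstein--Gelfand--Gelfand in every characteristic. This settles the uniqueness problem for the theta linkage maps of Ortiz. We also determine the isomorphisms between baby Verma modules with regular highest weights and an arbitrary nilpotent $p$-character.
\end{abstract}

\section*{\S\,\, 0.\,\,\,\, Introduction}

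This article concerns homomorphisms between Verma modules in two parallel settings. The first is the enveloping algebra of a semisimple Lie algebra $\fg$ in characteristic $p>0$, where we put $\ell=p$. The second is the De Concini--Kac quantum group at a primitive $\ell$-th root of unity.

For a complex semisimple Lie algebra the answer is classical. Verma (\cite{V}) showed that a homomorphism between two Verma modules is unique up to a scalar, and Bernstein, Gelfand and Gelfand (\cite{BGG}) completed the criterion for its existence.

In our settings the $\ell$-th powers $f_\beta^\ell$ of the negative root vectors are central. They generate a polynomial ring $R$ which acts on every space of homomorphisms, so Verma's theorem cannot hold in its original form. Two kinds of results are available. On the one hand, homomorphisms can be constructed by specializing the elements of Shapovalov (\cite{Sh}), as Franklin (\cite{Fr}) did for the hyperalgebra. On the other hand, the strong linkage principle (\cite{J3} II.9) and the determinant formula of De Concini and Kac (\cite{DK}) restrict the possible highest weights. These results do not say how many homomorphisms there are.

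The question has recently arisen in arithmetic geometry. A Verma module with an integral highest weight carries an action of a Borel subgroup $B$, which makes it an object of the modular category $\cO$ (cf.\ \cite{Lo}). Ortiz (\cite{O}) attaches to a $(\fg,B)$-homomorphism a differential operator on the special fiber of a flag Shimura variety of Hodge type. The operators attached to affine reflections are his theta linkage maps, which he applies to the weight part of Serre's conjecture. He leaves open whether the space of homomorphisms is one-dimensional, whether a composition of theta linkage maps depends on the chain of reflections, and whether these operators are nonzero in general.

To state our results, we need some notation. Let $Q$ be the root lattice and $Q^+$ its positive cone. The Verma module $M(\lambda)$ is graded by $Q^+$, and we denote by $S(\lambda)$ its subspace of singular vectors. A pair $(\beta,m)$ of a positive root and a positive integer is called admissible for $\lambda$ if $m$ is congruent modulo $\ell$ to $0$ or to $\langle\lambda+\rho,\beta^\vee\rangle$ (see 2.1 for non-integral $\lambda$). Such a pair gives an embedding $M(\lambda-m\beta)\subseteq M(\lambda)$, which we call elementary. Let $\Gamma(\lambda)\subseteq Q^+$ be the set of degrees of compositions of elementary embeddings.

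\medskip
{\bf Theorem A} (Theorem 3.3.1) \,\,\,\, {\it Assume that $\ell$ is good, and odd in the quantum case. Let $\lambda$ be an arbitrary weight. Then $S(\lambda)$ is a free $R$-module. It has one homogeneous generator for each class in $Q/\ell Q$ which meets $\Gamma(\lambda)$, and each generator is a composition of elementary embeddings.}
\medskip

The degrees of the generators are governed by the integral Weyl group $W_\lambda$. In \S 4 we attach to $\lambda$ an element $x\in W_\lambda$ and a point $\kappa_0$ of the closed fundamental alcove. We denote by $d(x,y)$ the least weight of a path from $x$ to $y$ in a weighted graph on $W_\lambda$. It agrees with the weight of a shortest path in the quantum Bruhat graph (\cite{P}).

\medskip
{\bf Theorem B} (Theorem 4.2.3) \,\,\,\, {\it The degree of the generator in a given class is the least of the elements
\[ x^{-1}\kappa_0-y^{-1}\kappa_0+\ell\, d(x,y)\qquad (y\in W_\lambda)\]
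which lie in that class. If $\lambda$ is regular, all of these elements occur.}
\medskip

For equivariant homomorphisms we need no restriction on $p$. We write $\uparrow$ for the strong linkage ordering.

\medskip
{\bf Theorem C} (Theorem 5.2.1) \,\,\,\, {\it Let $p$ be any prime and let $\lambda,\mu$ be integral weights. Then $\Hom_{(\fg,B)}(M(\mu),M(\lambda))$ is one-dimensional if $\mu\uparrow\lambda$, and is zero otherwise.}
\medskip

{\bf Corollary D} (Corollary 5.3.1) \,\,\,\, {\it Each pair $\mu\uparrow\lambda$ has a canonical theta linkage map. It is a nonzero crystalline differential operator, and it does not depend on a chain of reflections.}
\medskip

A nonzero crystalline operator may still act by zero on sections. On $G/B$ we determine exactly when this happens. On Shimura varieties we prove only a sufficient condition for a nonzero action, which covers all the reflections of \cite{O} for groups of type A.

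Our last result concerns the baby Verma modules $Z_\chi(\lambda)$, where $\chi\in\fg^\ast$ vanishes on the Borel subalgebra. Let $I$ be the set of simple roots $\alpha$ such that $\chi(f_\alpha)\neq0$.

\medskip
{\bf Theorem E} (Theorem 6.2.1) \,\,\,\, {\it Assume that $p$ is greater than the Coxeter number and that $\lambda$ is $p$-regular. Then $Z_\chi(\mu)\cong Z_\chi(\lambda)$ if and only if $\mu\in W_I\cdot\lambda$ modulo $p$.}
\medskip

For $\chi$ of standard Levi form, this is a theorem of Friedlander and Parshall (\cite{FP}, cf.\ \cite{J2} \S 10), who do not need regularity. Theorem E places no further condition on $\chi$.

The determination of $\Gamma(\lambda)$ follows the method of Jantzen (\cite{J1}) and Kac--Kazhdan (\cite{KK}). The main point is the upper bound: in each class modulo $\ell Q$, the singular vectors have rank at most one over $R$. In the modular case we prove this by passing to symbols. A similar passage is used for endomorphisms of affine Verma modules at the critical level (\cite{FG}). In the quantum case we use a theorem of De Concini, Kac and Procesi (\cite{DKP2}).

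There are seven further sections.

In \S 1, we describe the two settings.

In \S 2, we formulate the problem and find the degrees in which singular vectors exist.

In \S 3, we bound the rank and prove Theorem A.

In \S 4, we prove Theorem B.

In \S 5, we prove Theorem C and Corollary D.

In \S 6, we prove Theorem E.

In \S 7, we work out examples of rank two.

\setcounter{section}{1}
\setcounter{subsection}{0}
\section*{\S\,\, 1.\,\,\,\, Notations and Preliminaries}

\subsection{Notations for root systems}

Let $\Delta$ be a reduced root system with positive roots $\Delta^+$, simple roots $\Pi=\{\alpha_1,\dots,\alpha_r\}$ and Weyl group $W$. Let $P$, $Q$ and $Q^\vee$ be the weight, root and coroot lattices, and let $Q^+$ be the monoid generated by $\Pi$. For $\nu\in Q$ we write $\nu=\sum\nu_i\alpha_i$ and $\hgt\nu=\sum\nu_i$. We write $\nu\leqslant\nu'$ if $\nu'-\nu\in Q^+$. Let $\rho$ be the half sum of the positive roots and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. We normalize the invariant form so that $(\beta,\beta)=2$ for short roots. We denote Kostant's partition function by $\cP$.

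The bad primes are $2$ if $\Delta$ has a component not of type A, $3$ if it has an exceptional component, and $5$ if it has a component of type ${\rm E}_8$. A positive integer is {\it good} if no bad prime divides it.

\subsection{The two settings}

We treat the following cases together.

\begin{itemize}
\item[(M)] The field $k$ is algebraically closed of characteristic $p>0$, and $\ell=p$. Let $G$ be the simply connected semisimple group over $k$ with root system $\Delta$. Let $B=TN$ be the Borel subgroup corresponding to $\Delta^+$, and let $\fg=\fn^-\oplus\fh\oplus\fn$ and $\fb=\fh\oplus\fn$ be the Lie algebras. We fix Chevalley elements $e_\beta,f_\beta,h_\beta$ $(\beta\in\Delta^+)$ and put $\bU=U(\fg)$, $\bU^-=U(\fn^-)$. A {\it weight} is an element of $\fh^\ast=\Hom(Q^\vee,k)$. The prime $p$ is arbitrary unless we say otherwise.

\item[(Q)] Here $k=\CC$, the system $\Delta$ is irreducible, and $\eps$ is a primitive $\ell$-th root of unity, where $\ell>1$ is odd and good. Let $\bU$ be the simply connected De Concini--Kac quantum group at $\eps$ (\cite{DK}, \cite{DKP1}). Its Cartan part has the basis $K_\eta$ $(\eta\in P)$. We denote its root vectors by $e_\beta,f_\beta$, and the subalgebra generated by the $f_\beta$ by $\bU^-$. A {\it weight} is an element $\lambda\in\Hom(P,\CC^\times)$, regarded as the character $K_\eta\mapsto\lambda(\eta)$.
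\end{itemize}

For a weight $\lambda$ and $\nu\in Q$, the weight $\lambda-\nu$ has the obvious meaning in (M). In (Q) it is $\eta\mapsto\lambda(\eta)\eps^{-(\eta,\nu)}$. In both cases it depends only on $\nu$ modulo $\ell Q$. We put $f_i=f_{\alpha_i}$.

We use the following standard facts (\cite{J2}, \cite{DK}). The algebra $\bU^-$ is a domain, graded by $\deg f_\beta=\beta$, and the ordered monomials in the $f_\beta$ form a basis. The elements $f_\beta^\ell$ are central in $\bU$ and generate a polynomial ring
\[ R=k[\,f_\beta^\ell\mid\beta\in\Delta^+\,].\]
The ordered monomials with exponents less than $\ell$ form an $R$-basis of $\bU^-$. We denote by $R_+$ the ideal of $R$ generated by the $f_\beta^\ell$.

\subsection{Verma modules}

Let $M(\lambda)=\bU^-v_\lambda$ be the Verma module with highest weight $\lambda$. It is free of rank one over $\bU^-$, so it inherits a grading $M(\lambda)=\bigoplus_{\nu\in Q^+}M(\lambda)_\nu$. The component $M(\lambda)_\nu$ has weight $\lambda-\nu$ and dimension $\cP(\nu)$, and $e_\beta$ maps it to $M(\lambda)_{\nu-\beta}$.

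A vector is {\it singular} if every $e_\beta$ annihilates it. The singular vectors form a graded $R$-submodule $S(\lambda)$. For $c\in Q/\ell Q$ we put $S(\lambda)_c=\bigoplus_{\nu\in c}S(\lambda)_\nu$. This is again an $R$-module.

\setcounter{section}{2}
\setcounter{subsection}{0}
\section*{\S\,\, 2.\,\,\,\, Formulation of the problem}

\subsection{Admissible chains}

By the universal property, we have
\[ \Hom_{\bU}(M(\mu),M(\lambda))=\bigoplus_{\nu\in Q^+,\ \lambda-\nu=\mu}S(\lambda)_\nu .\]
Since $\bU^-$ is a domain, every nonzero homomorphism is injective. Thus we have to solve the following problem.

\medskip
{\bf Problem} \,\, Describe the graded $R$-module $S(\lambda)$.
\medskip

\begin{dfn}
Let $\beta\in\Delta^+$ and let $m$ be a positive integer. We call $(\beta,m)$ {\it admissible} for $\lambda$ if $\ell$ divides $m$, or if
\[ (\lambda+\rho)(h_\beta)=m \ \text{ in $k$, in case (M)},\qquad
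\lambda(\beta)^2\eps^{(2\rho-m\beta,\beta)}=1 \ \text{ in case (Q)}.\]
We denote by $\Gamma(\lambda)$ the set of sums $m_1\beta_1+\dots+m_n\beta_n$ $(n\geqslant0)$ such that each $(\beta_j,m_j)$ is admissible for $\lambda-\sum_{i<j}m_i\beta_i$.
\end{dfn}

Clearly $\Gamma(\lambda)+\ell Q^+=\Gamma(\lambda)$.

\subsection{Lifting to a valuation ring}

Let $A$ be the ring of Witt vectors of $k$ in case (M), and let $A=\CC[[q-\eps]]$ in case (Q). It is a complete discrete valuation ring with residue field $k$. We denote its maximal ideal by $\fm$ and its field of fractions by $\KK$. The algebra $\bU$ has an evident form over $A$, without divided powers.

A {\it lift} of $\lambda$ is an element $\Lambda$ of $\Hom(Q^\vee,A)$, respectively $\Hom(P,A^\times)$, which reduces to $\lambda$. The Verma module $M_A(\Lambda)$ is free over $A$ and reduces to $M(\lambda)$. We put
\[ D_{\beta,m}(\Lambda)=
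\begin{cases}
m\,\bigl((\Lambda+\rho)(h_\beta)-m\bigr) & \text{in case (M)},\\[2pt]
\dfrac{q^{m(\beta,\beta)}-1}{q^{(\beta,\beta)}-1}\,\bigl(\Lambda(\beta)^2q^{(2\rho-m\beta,\beta)}-1\bigr) & \text{in case (Q)}.
\end{cases}\]
Then $D_{\beta,m}(\Lambda)\in\fm$ if and only if $(\beta,m)$ is admissible for $\lambda$.

\begin{thm} {\rm (\cite{Sh}, \cite{DK} 1.9)}
Up to a unit of $A$, the determinant of the Shapovalov form on $M_A(\Lambda)_\nu$ is
\[ \prod_{\beta\in\Delta^+}\prod_{m\geqslant1}D_{\beta,m}(\Lambda)^{\cP(\nu-m\beta)}.\]
\end{thm}

In case (M) the formula is often stated only up to a nonzero constant. The constant is read off from the leading term, to which the monomial $\prod f_\beta^{n_\beta}$ contributes $\prod n_\beta!\,h_\beta^{n_\beta}$.

Starting from one lift $\Lambda_0$, we obtain lifts $\Lambda_t$ $(t\in\fm)$ by putting $\Lambda_t=\Lambda_0+t\rho$, respectively $\Lambda_t(\eta)=\Lambda_0(\eta)\exp(t(\eta,\rho))$. Each equation $D_{\beta,m}(\Lambda_t)=0$ has at most one solution $t$, and $\fm$ is uncountable. Hence there is a lift for which no $D_{\beta,m}$ vanishes. We call it {\it generic}.

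\subsection{The degrees of singular vectors}

\begin{lem}
If $(\beta,m)$ is admissible for $\lambda$, then $S(\lambda)_{m\beta}\neq0$.
\end{lem}

\begin{proof}
If $\ell$ divides $m$, we take $f_\beta^mv_\lambda$. Otherwise we choose a lift $\Lambda$ with $D_{\beta,m}(\Lambda)=0$. In case (M) this is possible because $\beta^\vee$ is primitive in $Q^\vee$. In case (Q) some $\Lambda_t$ will do, because $\exp:\fm\to1+\fm$ is bijective.

We argue as in \cite{KK} over an algebraic closure of $\KK$. The hypersurface $D_{\beta,m}=0$ has no component in common with $D_{\beta',m'}=0$ for $(\beta',m')\neq(\beta,m)$. By Theorem 2.2.1, on a dense subset of it the Shapovalov form is degenerate in degree $m\beta$ and nondegenerate in all smaller degrees. At such a point, a nonzero vector of degree $m\beta$ in the radical is singular. The existence of a nonzero singular vector of a given degree is a closed condition, so it holds at $\Lambda$.

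The equations for a singular vector are linear and defined over $\KK$. Hence $M_A(\Lambda)_{m\beta}$ contains a singular vector outside $\fm M_A(\Lambda)$. We take its reduction.
\end{proof}

For each admissible pair we fix a vector as in this proof. We call the resulting embedding $M(\lambda-m\beta)\subseteq M(\lambda)$ {\it elementary}.

For $\nu\in Q^+$, let $M_\nu$ be $M(\lambda-\nu)$ with its generator placed in degree $\nu$. Let $L_\nu$ be its quotient by the largest proper graded submodule. Consider a $Q^+$-graded $\bU$-module $X$ whose component of degree $\nu$ is finite-dimensional of weight $\lambda-\nu$. As usual, local composition series define multiplicities $[X:L_\nu]$, and they are determined by the identity $\ch X=\sum_\nu[X:L_\nu]\ch L_\nu$ of graded characters.

\begin{prop}
For $\nu\in Q^+$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\nu\in\Gamma(\lambda)$.
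\item[(2)] $S(\lambda)_\nu\neq0$.
\item[(3)] $[M(\lambda):L_\nu]\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
A composition of elementary embeddings is nonzero, so (1) implies (2). A nonzero singular vector of degree $\nu$ generates a copy of $M_\nu$, so (2) implies (3).

We assume (3) and prove (1) by induction on $\hgt\nu$, for all $\lambda$ at once. We may assume $\nu\neq0$. A generic lift $\Lambda$ defines the Jantzen filtration $M(\lambda)=M^0\supseteq M^1\supseteq\cdots$ by graded submodules (\cite{J1} Kap.\ 5). Here $M^j$ is the image of the set of vectors whose pairing with $M_A(\Lambda)$ lies in $\fm^j$. We have $M^0/M^1=L_0$, and Theorem 2.2.1 gives
\[ \sum_{j>0}\ch M^j=\sum_{\beta,m}{\rm val}\bigl(D_{\beta,m}(\Lambda)\bigr)\,\ch M_{m\beta}.\]
Since $L_\nu$ occurs in $M^1$, it occurs in $M_{m\beta}$ for some admissible $(\beta,m)$. By induction we have $\nu-m\beta\in\Gamma(\lambda-m\beta)$. Hence $\nu\in\Gamma(\lambda)$.
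\end{proof}

\setcounter{section}{3}
\setcounter{subsection}{0}
\section*{\S\,\, 3.\,\,\,\, The module of singular vectors}

\subsection{The rank in the modular case}

We consider case (M) and put
\[ V=(\fg/\fb)^\ast,\qquad V^\circ=\{\chi\in V\mid \chi(f_i)\neq0\ \text{for all $i$}\}.\]
The module $M(\lambda)$ has the Poincar\'e--Birkhoff--Witt filtration, which is compatible with the $Q^+$-grading and stable under $\fn$. The associated graded $\fn$-module is the symmetric algebra of $\fg/\fb$, that is, the polynomial ring $k[V]$ in the variables $f_\beta$. The leading term of a nonzero vector is called its {\it symbol}. The symbol of a singular vector is annihilated by $\fn$.

\begin{lem}
Assume that $p$ is good. Then a polynomial $F\in k[V]$ annihilated by $\fn$ lies in the subalgebra generated by $f_1,\dots,f_r$ and the $f_\beta^p$.
\end{lem}

\begin{proof}
We reduce modulo $p$ the integral invariant form such that $(e_\beta,f_\beta)=1$ for long roots. Since $p$ is good, no $(e_\beta,f_\beta)$ vanishes. So the form identifies $V$ with $\fn$ as a $B$-module.

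Let $\fn_j$ be the span of the root vectors of height $j$, and let $e=\sum c_ie_{\alpha_i}$ with all $c_i\neq0$. Springer proved that $[e,\fn_j]=\fn_{j+1}$ for all $j\geqslant1$ when $p$ is good (\cite{Sp} \S 2). Filtering by height, we get $[\fn,e+e']=\bigoplus_{j\geqslant2}\fn_j$ for every $e'\in\bigoplus_{j\geqslant2}\fn_j$. In other words,
\[ \fn\cdot\chi=\{\psi\in V\mid\psi(f_i)=0\ \text{for all $i$}\}\qquad(\chi\in V^\circ).\]
The differential of $F$ at $\chi$ vanishes on $\fn\cdot\chi$. Hence, for each non-simple $\beta$, the derivative $\partial F/\partial f_\beta$ vanishes on $V^\circ$, and therefore identically. Thus $F$ involves $f_\beta$ only through $f_\beta^p$.
\end{proof}

\begin{prop}
In case (M) with $p$ good, each $S(\lambda)_c$ has rank at most one over $R$.
\end{prop}

\begin{proof}
Let $a\in c$ be the representative with $0\leqslant a_i<p$ for all $i$. The subalgebra in Lemma 3.1.1 has dimension $\cP(\gamma)$ in degree $a+p\gamma$. Taking symbols, we get
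\[ \dim S(\lambda)_{a+p\gamma}\leqslant\cP(\gamma)\qquad(\gamma\in Q^+).\]
Suppose that there are two $R$-independent singular vectors, of degrees $a+p\gamma'$ and $a+p\gamma''$. Then $\cP(\gamma-\gamma')+\cP(\gamma-\gamma'')\leqslant\cP(\gamma)$ for all $\gamma$. Put $g(n)=\sum_{\hgt\gamma\leqslant n}\cP(\gamma)$, and choose $n_0$ greater than $\hgt\gamma'$ and $\hgt\gamma''$. We obtain $2g(n-n_0)\leqslant g(n)$ for all $n$. This is impossible, since $g$ grows polynomially.
\end{proof}

\subsection{The rank in the quantum case}

We consider case (Q). Let $Z_0$ be the central subalgebra generated by the $e_\beta^\ell$, $f_\beta^\ell$ and $K_\eta^\ell$. In \cite{DKP1}, a covering $\pi$ is constructed from $\Spec Z_0$ onto the big cell of the simply connected complex group of type $\Delta$. The symplectic leaves of $\Spec Z_0$ are the components of the inverse images of conjugacy classes. If we put $e_\beta^\ell=0$ and fix the values of the $K_\eta^\ell$, then $\pi$ maps the remaining affine space $\Spec R$ isomorphically onto a coset of the unipotent radical in a Borel subgroup.

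\begin{thm} {\rm (\cite{DKP2})}
Let $z\in\Spec Z_0$ be such that $\pi(z)$ is regular, that is, its conjugacy class has dimension $2|\Delta^+|$. Then every irreducible $\bU$-module on which $Z_0$ acts by $z$ has dimension $\ell^{|\Delta^+|}$.
\end{thm}

\begin{prop}
In case (Q), each $S(\lambda)_c$ has rank at most one over $R$.
\end{prop}

\begin{proof}
The regular elements form a nonempty open subset of each coset of the unipotent radical in a Borel subgroup (\cite{St}). For a maximal ideal $\fa$ of $R$, the module $M(\lambda)/\fa M(\lambda)$ has dimension $\ell^{|\Delta^+|}$, and $Z_0$ acts on it by scalars. So it is irreducible for general $\fa$, by Theorem 3.2.1.

All vectors in $S(\lambda)_c$ have the same weight $\mu$. Suppose that two of them are independent over $R$. For general $\fa$ they remain independent over $\CC$ modulo $\fa$. They then give two independent homomorphisms from $M(\mu)/\fa M(\mu)$ to $M(\lambda)/\fa M(\lambda)$. For general $\fa$ both modules are irreducible, and we have a contradiction to Schur's lemma.
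\end{proof}

\subsection{The classification}

\begin{thm}
Assume that $\ell$ is good, and let $\lambda$ be any weight. Let $C(\lambda)$ be the image of $\Gamma(\lambda)$ in $Q/\ell Q$.
\begin{itemize}
\item[(1)] For each $c\in C(\lambda)$ there is $\nu_c\in c$ such that $\Gamma(\lambda)\cap c=\nu_c+\ell Q^+$.
\item[(2)] The space $S(\lambda)_{\nu_c}$ is spanned by one vector $u_c$. Up to a scalar, $u_c$ is given by any composition of elementary embeddings of total degree $\nu_c$.
\item[(3)] The vectors $u_c$ $(c\in C(\lambda))$ form an $R$-basis of $S(\lambda)$. In particular,
\[ \dim S(\lambda)_{\nu_c+\ell\gamma}=\cP(\gamma)\qquad(\gamma\in Q).\]
\end{itemize}
\end{thm}

\begin{proof}
By Proposition 2.3.2, $S(\lambda)_c$ is nonzero exactly when $c\in C(\lambda)$. For such $c$, we take a nonzero homogeneous vector of $S(\lambda)_c$ and expand it in the monomial $R$-basis of $M(\lambda)$. Its coordinates are homogeneous, and so is their greatest common divisor $z$. We write the vector as $zu_c$. Since $z$ is central and $M(\lambda)$ has no $R$-torsion, $u_c$ is singular. It is homogeneous, it lies in $S(\lambda)_c$, and its coordinates have no common factor.

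Let $u\in S(\lambda)_c$. By Propositions 3.1.2 and 3.2.2, we have $au=bu_c$ for some coprime $a,b\in R$ with $a\neq0$. Then $a$ divides every coordinate of $u_c$, so it is a unit. Hence $S(\lambda)_c=Ru_c$.

Let $\nu_c$ be the degree of $u_c$. The ring $R$ has dimension $\cP(\gamma)$ in degree $\ell\gamma$, which gives (3). Now (1) follows from Proposition 2.3.2. Finally (2) holds because $\cP(0)=1$ and a composition of embeddings is nonzero.
\end{proof}

\begin{cor}
In case (Q), and in case (M) when $p$ is good and does not divide $|P/Q|$, the $R$-module $\Hom_{\bU}(M(\mu),M(\lambda))$ is zero or free of rank one.
\end{cor}

\begin{proof}
Under these assumptions the weight $\lambda-\nu$ determines $\nu$ modulo $\ell Q$. In case (M) this is the equality $pP\cap Q=pQ$. In case (Q) we evaluate at the fundamental weights and use that $\ell$ is prime to each $(\alpha_i,\alpha_i)$.
\end{proof}

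\setcounter{section}{4}
\setcounter{subsection}{0}
\section*{\S\,\, 4.\,\,\,\, The degrees of the generators}

\subsection{Reduction to the integral root system}

Let $\Delta_\lambda$ be the set of roots $\beta$ such that $\lambda(\beta^\vee)\in{\mathbb F}_p$ in case (M), and such that $\lambda(\beta)^{2\ell}=1$ in case (Q). It is a root system with positive system $\Delta_\lambda^+=\Delta_\lambda\cap\Delta^+$. Let $W_\lambda$ be its Weyl group.

We choose $\kappa$ in the weight lattice of $\Delta_\lambda$ such that, for all $\beta\in\Delta_\lambda^+$,
\[ (\lambda+\rho)(h_\beta)=\langle\kappa,\beta^\vee\rangle \ \text{ in $k$},\qquad\text{respectively}\qquad \lambda(\beta)^2\eps^{(2\rho,\beta)}=\eps^{2(\kappa,\beta)}.\]
It suffices to arrange this for the simple roots of $\Delta_\lambda$. In case (Q) this is possible because $(\beta,\beta)$ is invertible modulo $\ell$. Definition 2.1.1 now takes the following form.
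\begin{itemize}
\item[$(\ast)$] Let $\nu\in Q$ and assume that $\ell$ does not divide $m$. Then $(\beta,m)$ is admissible for $\lambda-\nu$ if and only if $\beta\in\Delta_\lambda^+$ and $m\equiv\langle\kappa-\nu,\beta^\vee\rangle \pmod\ell$.
\end{itemize}
The closed fundamental alcove is a fundamental domain for $W_\lambda\ltimes\ell\ZZ\Delta_\lambda$. So we can find $x\in W_\lambda$ and $\kappa_0$ such that
\[ \kappa\in x^{-1}\kappa_0+\ell\ZZ\Delta_\lambda,\qquad 0\leqslant\langle\kappa_0,\beta^\vee\rangle\leqslant\ell\quad(\beta\in\Delta_\lambda^+).\]
We call $\lambda$ {\it regular} if all these inequalities are strict.

\subsection{Paths in the integral Weyl group}

We consider the directed graph on $W_\lambda$ which has an edge $y\to ys_\beta$ for every $y$ and every $\beta\in\Delta_\lambda^+$. The {\it weight} of this edge is $0$ if $y\beta>0$, and is $\beta$ if $y\beta<0$. The weight of a path is the sum of the weights of its edges.

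\begin{lem}
The set $\Gamma(\lambda)$ consists of the elements
\[ x^{-1}\kappa_0-y^{-1}\kappa_0+\ell\omega+\ell\gamma,\]
where $y\in W_\lambda$, $\omega$ is the weight of a path from $x$ to $y$, and $\gamma\in Q^+$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the set in the statement. For an edge $y\to ys_\beta$ of weight $\omega'$, we define an integer $m_0$ by
\[ m_0\beta=y^{-1}\kappa_0-(ys_\beta)^{-1}\kappa_0+\ell\omega'.\]
Then $m_0=\langle\kappa_0,y\beta^\vee\rangle$ if $y\beta>0$, and $m_0=\langle\kappa_0,y\beta^\vee\rangle+\ell$ otherwise. In both cases $0\leqslant m_0\leqslant\ell$. If $\nu\in\Gamma'$ comes from a path ending at $y$, then $\langle\kappa-\nu,\beta^\vee\rangle\equiv m_0\pmod\ell$.

By $(\ast)$, either $m_0=0$ or $(\beta,m_0)$ is admissible for $\lambda-\nu$. Induction on the length of the path gives $\Gamma'\subseteq\Gamma(\lambda)$.

Conversely, let $\nu\in\Gamma'$ come from a path ending at $y$, and let $(\beta,m)$ be admissible for $\lambda-\nu$. If $\ell$ divides $m$, then $\nu+m\beta\in\Gamma'$. Otherwise $\beta\in\Delta_\lambda^+$, $0<m_0<\ell$, and $m-m_0$ is a nonnegative multiple of $\ell$. Extending the path by the edge $y\to ys_\beta$, we again get $\nu+m\beta\in\Gamma'$. Since $0\in\Gamma'$, we have $\Gamma(\lambda)\subseteq\Gamma'$.
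\end{proof}

\begin{lem}
For any $x,y\in W_\lambda$, the weights of the paths from $x$ to $y$ have a least element $d(x,y)$.
\end{lem}

\begin{proof}
The graph depends only on $\Delta_\lambda^+$, so we may replace $\Delta$ by $\Delta_\lambda$. We take case (M) with a large prime $p$ and the weight $x^{-1}\rho-\rho$. Then we may take $\kappa_0=\rho$, and the elements $y^{-1}\rho$ are distinct modulo $pQ$. The assertion follows from Lemma 4.2.1 and Theorem 3.3.1 (1).
\end{proof}

{\it Remark} \,\,\,\, Our graph contains the quantum Bruhat graph of the dual root system. Lemma 4.2.2 is also a consequence of the results of Fulton--Woodward (\cite{FW}) and Postnikov (\cite{P}) on minimal degrees in quantum cohomology. These show that $d(x,y)$ is the weight of any shortest path from $x$ to $y$ in the quantum Bruhat graph. We do not use this in the proofs.

\begin{thm}
Assume that $\ell$ is good. For $y\in W_\lambda$, put
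\[ \nu(y)=x^{-1}\kappa_0-y^{-1}\kappa_0+\ell\,d(x,y).\]
Then $C(\lambda)$ is the set of classes of the $\nu(y)$, and $\nu_c$ is the least of the $\nu(y)$ which lie in $c$. If $\lambda$ is regular, then $S(\lambda)$ is free of rank $|W_\lambda|$, with generators in the degrees $\nu(y)$.
\end{thm}

\begin{proof}
The two lemmas give $\Gamma(\lambda)=\bigcup_y(\nu(y)+\ell Q^+)$. So the first assertion follows from Theorem 3.3.1. If $\lambda$ is regular, the elements $y^{-1}\kappa_0$ are distinct modulo $\ell\ZZ\Delta_\lambda$, and their differences lie in $\ZZ\Delta_\lambda$. Only bad primes can divide the order of the torsion subgroup of $Q/\ZZ\Delta_\lambda$ (\cite{SS} I.4). Hence $\ell Q\cap\ZZ\Delta_\lambda=\ell\ZZ\Delta_\lambda$, and the $\nu(y)$ are distinct modulo $\ell Q$.
\end{proof}

\setcounter{section}{5}
\setcounter{subsection}{0}
\section*{\S\,\, 5.\,\,\,\, Equivariant case}

In this section we consider case (M) for an arbitrary prime $p$.

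\subsection{A dense orbit}

An element of $\fg^\ast$ is called nilpotent if it vanishes on some Borel subalgebra. In every characteristic there are only finitely many nilpotent coadjoint orbits. The last cases of this theorem were settled by Xue (\cite{X}).

\begin{lem}
The group $B$ has a dense orbit in $V$.
\end{lem}

\begin{proof}
The open set $V^\circ$ is $B$-stable and consists of nilpotent elements. Suppose that $g\in G$ carries one point of $V^\circ$ to another. If $g\in B\dot wB$, then $\dot w\chi_1=\chi_2$ for some $\chi_1,\chi_2\in V^\circ$. We have $\chi_2(\Ad(\dot w)f_i)=\chi_1(f_i)\neq0$. Since $\chi_2$ vanishes on $\fb$, this forces $w\alpha_i>0$ for all $i$. So $g\in B$. It follows that $V^\circ$ is a finite union of $B$-orbits, and one of them is dense.
\end{proof}

\subsection{The theorems of Verma and Bernstein--Gelfand--Gelfand}

Let $\lambda\in P$. The group $B$ acts on $M(\lambda)$ by $b(uv_\lambda)=\lambda(b)(\Ad(b)u)v_\lambda$, and $M(\lambda)$ becomes a $(\fg,B)$-module. For $\mu\in P$, we have
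\[ \Hom_{(\fg,B)}(M(\mu),M(\lambda))=(M(\lambda)_{\lambda-\mu})^N .\]
The strong linkage ordering $\uparrow$ on $P$ is generated by the relations $\lambda-m\beta\uparrow\lambda$, where $\beta\in\Delta^+$, $m\geqslant0$ and $m\equiv\langle\lambda+\rho,\beta^\vee\rangle\pmod p$. One has $\lambda-p\beta\uparrow\lambda$ (\cite{J3} II.6.4). Hence $\mu\uparrow\lambda$ if and only if $\lambda-\mu\in\Gamma(\lambda)$.

\begin{thm}
Let $\lambda,\mu\in P$ and put $\nu=\lambda-\mu$.
\begin{itemize}
\item[(1)] The space $\Hom_{(\fg,B)}(M(\mu),M(\lambda))$ is one-dimensional if $\mu\uparrow\lambda$, and is zero otherwise.
\item[(2)] If $\mu\uparrow\lambda$, it has a unique element $\varphi_{\mu\lambda}$ such that the symbol of $\varphi_{\mu\lambda}(v_\mu)$ is $f_1^{\nu_1}\cdots f_r^{\nu_r}$.
\item[(3)] If $\eta\uparrow\mu\uparrow\lambda$, then $\varphi_{\mu\lambda}\circ\varphi_{\eta\mu}=\varphi_{\eta\lambda}$.
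\end{itemize}
\end{thm}

\begin{proof}
An $N$-fixed vector is singular. So the space is zero unless $\mu\uparrow\lambda$, by Proposition 2.3.2.

Next we prove existence. By composition, it suffices to treat $\nu=m\beta$, where $m>0$ and $m\equiv\langle\lambda+\rho,\beta^\vee\rangle\pmod p$. We choose a lift $\Lambda$ with $(\Lambda+\rho)(h_\beta)=m$. The proof of Lemma 2.3.1 gives a singular vector $\tilde u\in M_A(\Lambda)_{m\beta}$ with nonzero reduction. That argument applies whether or not $p$ divides $m$. The group $N(A)$ acts on $M_A(\Lambda)$ through the adjoint action, because it preserves the left ideal generated by the elements $X-\Lambda(X)$, $X\in\fb_A$. Over $\KK$ its root subgroups act by $\exp(te_\gamma)$, so it fixes $\tilde u$. Since $N(A)\to N(k)$ is surjective, the reduction of $\tilde u$ is $N$-fixed.

Finally, let $u\in M(\lambda)_\nu$ be nonzero and $N$-fixed, and let $F\in k[V]$ be its symbol. Each $f_i$ is $N$-fixed in $\fg/\fb$. Hence $F/(f_1^{\nu_1}\cdots f_r^{\nu_r})$ is a $B$-invariant rational function on $V$. By Lemma 5.1.1, it is a nonzero constant. Thus the coefficient of the ordered monomial in $f_1,\dots,f_r$ of degree $\nu$ is an injective linear form on $(M(\lambda)_\nu)^N$. This proves (1) and (2). Since symbols multiply under composition, (3) follows.
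\end{proof}

{\it Remark} \,\,\,\, The theorem holds for every connected reductive group. Indeed, passing to the simply connected cover of the derived group changes neither $M(\lambda)$, nor its grading, nor the action of $N$.
\medskip

Since $M(\lambda)_{m\alpha_i}$ is one-dimensional, $\varphi_{\lambda-m\alpha_i,\lambda}$ is given by the vector $f_i^mv_\lambda$ whenever it exists. So, for $\gamma\in Q^+$, the map $\varphi_{\lambda-p\gamma,\lambda}$ is the multiplication by $\prod f_i^{p\gamma_i}$.

\begin{prop}
Let $\mu\uparrow\lambda$. Then $\varphi_{\mu\lambda}(v_\mu)\in R_+M(\lambda)$ if and only if $\mu\uparrow\lambda-p\alpha_i$ for some $i$.
\end{prop}

\begin{proof}
If $\mu\uparrow\lambda-p\alpha_i$, then $\varphi_{\mu\lambda}(v_\mu)$ is divisible by $f_i^p$, by Theorem 5.2.1 (3). Conversely, assume that it lies in $R_+M(\lambda)$. Then $L_{\lambda-\mu}$ occurs in $R_+M(\lambda)$, which is a quotient of $\bigoplus_\beta M_{p\beta}$. By Proposition 2.3.2, we have $\mu\uparrow\lambda-p\beta$ for some $\beta\in\Delta^+$. If $\alpha_i\leqslant\beta$, then $\lambda-p\beta\uparrow\lambda-p\alpha_i$.
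\end{proof}

The map $\varphi_{\mu\lambda}$ defines a $G$-equivariant crystalline differential operator between two line bundles on $G/B$. We write $\varphi_{\mu\lambda}(v_\mu)=uv_\lambda$ with $u\in U(\fn^-)$. On the open cell, the operator is the action of $u$ on the functions on the opposite unipotent group by invariant derivations. The kernel of this action of $U(\fn^-)$ is $R_+U(\fn^-)$. So Proposition 5.2.2 says exactly when the operator acts by zero on local sections.

\subsection{Theta linkage maps}

Let $Y$ be the geometric special fiber of the flag Shimura variety attached to a Shimura datum of Hodge type with hyperspecial level at $p$. It is smooth and carries a $B$-torsor, where $B$ is now a Borel subgroup of the reductive group of the datum. We denote by $F_B$ the associated bundle functor and put $\cL(\lambda)=F_B(\lambda)$.

We quote the following from \cite{O} (see 1.2 there). There are canonical isomorphisms
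\[ F_B(M(\lambda))\cong{\mathcal D}_Y\otimes\cL(\lambda),\]
where ${\mathcal D}_Y$ is the sheaf of crystalline differential operators. They are compatible with the filtrations and with composition. In particular, they identify $F_B(\fg/\fb)$ with the tangent bundle, and symbols with principal symbols. Consequently, a $(\fg,B)$-homomorphism $M(\mu)\to M(\lambda)$ gives a crystalline differential operator $\cL(-\lambda)\to\cL(-\mu)$, and this assignment respects composition. The theta linkage maps are the operators so obtained when $\lambda$ is the reflection of $\mu$ in the nearest wall above it in the direction of a positive root $\beta$. In that case $\lambda-\mu=m\beta$ with $m<p$.

For any $\mu\uparrow\lambda$, let $\theta_{\mu\lambda}$ be the operator attached to $\varphi_{\mu\lambda}$.

\begin{cor}
Let $\mu\uparrow\lambda$ and put $\nu=\lambda-\mu$.
\begin{itemize}
\item[(1)] Every operator $\cL(-\lambda)\to\cL(-\mu)$ which comes from a $(\fg,B)$-homomorphism is a scalar multiple of $\theta_{\mu\lambda}$.
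\item[(2)] If $\eta\uparrow\mu$, then $\theta_{\eta\mu}\circ\theta_{\mu\lambda}=\theta_{\eta\lambda}$. In particular, the composition along a chain of reflections depends only on the ends of the chain.
\item[(3)] The crystalline operator $\theta_{\mu\lambda}$ has order $\hgt\nu$, and its principal symbol is nonzero at every point of $Y$.
\item[(4)] If $\nu_i<p$ for all $i$, then $\theta_{\mu\lambda}$ is nonzero as a map of sheaves. If all components of $\Delta$ are of type A, this applies to every theta linkage map attached to one reflection.
\end{itemize}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Theorem 5.2.1. A local trivialization of the torsor gives a frame $(\xi_\beta)$ of the tangent bundle, in which the principal symbol is $\prod\xi_{\alpha_i}^{\nu_i}$. This proves (3).

In \'etale coordinates, the operators $\partial_1^{n_1}\partial_2^{n_2}\cdots$ with all $n_j<p$ act independently over $\cO_Y$, and the others act by zero. So the principal symbol of an operator which acts by zero lies in the ideal generated by the $p$-th powers of tangent vectors. This ideal is generated by the $\xi_\beta^p$. If all $\nu_i<p$, it does not contain $\prod\xi_{\alpha_i}^{\nu_i}$. In type A every coefficient of a positive root is at most one, so (4) follows.
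\end{proof}

\setcounter{section}{6}
\setcounter{subsection}{0}
\section*{\S\,\, 6.\,\,\,\, Baby Verma modules}

\subsection{Background}

We consider case (M) and assume that $p$ is greater than the Coxeter number of each component of $\Delta$. For $\chi\in V$ and $\lambda\in P$, we put
\[ Z_\chi(\lambda)=M(\lambda)/\fa_\chi M(\lambda),\qquad \fa_\chi=\bigl(f_\beta^p-\chi(f_\beta)^p\mid\beta\in\Delta^+\bigr)\subseteq R.\]
This $\fg$-module depends only on $\lambda$ modulo $pP$. Every nilpotent $p$-character is conjugate to an element of $V$. We call $\lambda$ {\it $p$-regular} if $\langle\lambda+\rho,\beta^\vee\rangle\notin p\ZZ$ for all $\beta\in\Delta$.

The algebra $U(\fg)^G$ acts on $Z_\chi(\lambda)$ by a character, which determines $W\cdot\lambda+pP$ (\cite{J2} \S 9). We also need the following consequence of the work of Bezrukavnikov, Mirkovi\'c and Rumynin.

\begin{lem}
If $\lambda$ is $p$-regular, then $\End_\fg(Z_\chi(\lambda))=k$.
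\end{lem}

\begin{proof}
For a regular twist, the derived functor of global sections is an equivalence from the bounded derived category of coherent twisted crystalline ${\mathcal D}$-modules on $G/B$ to that of finitely generated $U(\fg)$-modules with the corresponding character of $U(\fg)^G$ (\cite{BMR} Theorem 3.2). A baby Verma module is the image of a point module, that is, of the simple module over a fiber of the Azumaya algebra of differential operators (\cite{BMR} 3.1.4). The endomorphisms of a point module are scalars.
\end{proof}

\subsection{The isomorphism problem}

\begin{thm}
Let $\chi\in V$ and $I=\{\alpha\in\Pi\mid\chi(f_\alpha)\neq0\}$. Let $W_I$ be generated by the $s_\alpha$ $(\alpha\in I)$. Let $\lambda,\mu\in P$, with $\lambda$ $p$-regular. Then $Z_\chi(\mu)\cong Z_\chi(\lambda)$ if and only if $\mu\in W_I\cdot\lambda+pP$.
\end{thm}

\begin{proof}
Let $\alpha\in\Pi$, and choose $m$ with $1\leqslant m\leqslant p$ and $m\equiv\langle\lambda+\rho,\alpha^\vee\rangle\pmod p$. Then $\lambda-m\alpha\uparrow\lambda$ and $\lambda-m\alpha\in s_\alpha\cdot\lambda+pQ$. If $\alpha\in I$, the singular vector $f_\alpha^mv_\lambda$ generates $Z_\chi(\lambda)$, because $f_\alpha^p$ acts by a nonzero scalar. So $Z_\chi(s_\alpha\cdot\lambda)\cong Z_\chi(\lambda)$, and the condition is sufficient. By iteration we also see that, for every $\eta\in P$ and $w\in W$, the class of $\eta-w\cdot\eta$ modulo $pQ$ meets $\Gamma(\eta)$.

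Now we assume $Z_\chi(\mu)\cong Z_\chi(\lambda)$. Then $\mu\in w\cdot\lambda+pP$ for some $w\in W$. Let $\nu$ be the least element of $\Gamma(\lambda)$ in the class of $\lambda-w\cdot\lambda$. We may replace $\mu$ by $\lambda-\nu$. We write $\varphi_{\mu\lambda}(v_\mu)=uv_\lambda$ with $u\in\bU^-$.

Since $\Gamma(\lambda-p\alpha_i)=\Gamma(\lambda)$, the minimality of $\nu$ excludes $\mu\uparrow\lambda-p\alpha_i$. By Proposition 5.2.2, we have $u\notin R_+\bU^-$. The coordinates of $u$ in the monomial $R$-basis are homogeneous, so one of them is a nonzero constant. Hence $\varphi_{\mu\lambda}$ induces a nonzero map $Z_\chi(\mu)\to Z_\chi(\lambda)$. By Lemma 6.1.1 and our assumption, this map is an isomorphism.

Let $D\in R$ be the determinant of the right multiplication by $u$ on the free $R$-module $\bU^-$. We have just shown that $D\notin\fa_\chi$. Moreover, $D$ is homogeneous of degree $n\nu$, where $n=p^{|\Delta^+|}$. By the first paragraph, the class of $-\nu$ meets $\Gamma(\mu)$. So $\lambda-p\gamma\uparrow\mu$ for some $\gamma\in Q^+$. By Theorem 5.2.1 (3), there is $u'\in\bU^-$ with $u'u=\prod f_i^{p\gamma_i}$. Therefore $D$ divides a monomial in $f_1^p,\dots,f_r^p$. Comparing degrees, we get
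\[ D\in k^\times\cdot f_1^{n\nu_1}\cdots f_r^{n\nu_r}.\]
Since $D\notin\fa_\chi$, we have $\nu_i=0$ whenever $\alpha_i\notin I$. Thus every root in an admissible chain with sum $\nu$ lies in the span of $I$. Modulo $pQ$, each step of the chain is the identity or the dot action of a reflection in $W_I$. Hence $\mu\in W_I\cdot\lambda+pQ$.
\end{proof}

\setcounter{section}{7}
\setcounter{subsection}{0}
\section*{\S\,\, 7.\,\,\,\, Examples}

\subsection{Type ${\rm A}_2$}

Let $\lambda\in P$ have $\langle\lambda+\rho,\alpha_1^\vee\rangle=a$ and $\langle\lambda+\rho,\alpha_2^\vee\rangle=b$, where $0<a,b<\ell<a+b$. In case (Q) we regard $\lambda$ as the weight $\eta\mapsto\eps^{(\lambda,\eta)}$, using any compatible choice of a cube root of $\eps$. Put $m=a+b-\ell$. Then $\lambda$ is regular, so $S(\lambda)$ has rank six. Five generators are
\[ v_\lambda,\qquad f_1^av_\lambda,\qquad f_2^bv_\lambda,\qquad f_2^mf_1^av_\lambda,\qquad f_1^mf_2^bv_\lambda .\]
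The sixth generator $u$ comes from the admissible pair $(\alpha_1+\alpha_2,m)$. Indeed, these six degrees are distinct and all their coefficients are less than $\ell$. The singular vector $f_1^bf_2^mf_1^av_\lambda$ has degree $m(\alpha_1+\alpha_2)+\ell\alpha_1$. By Theorem 3.3.1, it is a nonzero multiple of $f_1^\ell u$.

\subsection{Type ${\rm C}_2$}

We consider case (M). In the usual coordinates, let $\alpha=(1,-1)$ and $\beta=(0,2)$ be the simple roots, and put $\gamma=2\alpha+\beta$. Let $\lambda+\rho=(a,b)$ with $0<b<a<p<a+b$, and let $\mu=s_\gamma\cdot\lambda=\lambda-a\gamma$. Then $\lambda$ is the reflection of $\mu$ in the nearest $\gamma$-wall above it. We apply Theorem 5.2.1 (3) to the factorization $s_\gamma=s_\alpha s_\beta s_\alpha$ and obtain
\[ \varphi_{\mu\lambda}(v_\mu)=f_\alpha^{a+b}f_\beta^{a}f_\alpha^{a-b}v_\lambda .\]
This vector is divisible by $f_\alpha^p$. Thus, outside type A, the operator on $G/B$ attached to a single reflection can act by zero on all local sections, although it is a nonzero crystalline operator.

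\end{document}
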